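\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Ancient curvature flows on the sphere]{Sharp rigidity for ancient curvature flows on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fully nonlinear curvature flows, ancient solutions}

\begin{abstract}
We determine when the flow on the unit sphere by the $p$-th power of a strictly monotone, $1$-homogeneous curvature function $f$ has strictly convex solutions of maximal lifespan other than shrinking spheres. Neither a curvature bound nor any convexity or concavity of $f$ is assumed. There are no such solutions for $p<1$, and none for $p>1$ under a growth condition satisfied by all semialgebraic and all convex $f$. For $p=1$ they exist if and only if $\int_1^\infty(\lambda f(\lambda,1,\dots,1))^{-1}d\lambda$ diverges, and then one of them comes out of every lune.
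\end{abstract}

\maketitle

\section{Introduction}

Let $M^n$, $n\geq2$, be a closed, connected manifold and let
\[X\colon M^n\times(-T,0)\to\Sp^{n+1}\]
be a smooth family of strictly convex embeddings moving by
\begin{equation}\label{eq:flow}
\partial_tX=-F\nu,\qquad F=f^p,\quad p>0.
\end{equation}
Here $\nu$ is the outer normal, and strict convexity means that the principal curvatures $\kappa=(\kappa_1,\dots,\kappa_n)$ lie in the positive cone $\Gamma_+$. Throughout, $f\in C^\infty(\Gamma_+)$ is symmetric and $1$-homogeneous, with $\partial f/\partial\kappa_i>0$ and $f(1,\dots,1)=1$.

Geodesic spheres shrink from an equator to a point in time
\[T_S=\int_0^{\pi/2}\tan^p\rho\,d\rho,\]
which is finite exactly when $p<1$. No strictly convex solution lives longer. As in \cite{BIS2}, a solution with $T=T_S$ is called \emph{quasi-ancient}; for $p\ge1$ this just means ancient. We call the flow \eqref{eq:flow} \emph{rigid} if all its strictly convex, quasi-ancient solutions are families of geodesic spheres.

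Rigidity turns out to be governed by the increasing functions
\[
\vp_j(\lambda)=f(\underbrace{\lambda,\dots,\lambda}_{j},\underbrace{1,\dots,1}_{n-j}),\qquad 0\le j\le n.
\]
We say that $f$ is \emph{tame} if, for each $2\le j\le n-1$, either $\vp_j$ is bounded or $\log\vp_j(\lambda)/\log\lambda$ has a positive limit as $\lambda\to\infty$. This is no restriction for $n=2$. It holds for semialgebraic $f$, since $\vp_j$ is then asymptotic to a multiple of a power. It also holds for convex $f$, since then $f\geq H/n$.

\begin{theorem}\label{thm:main}
Let $f$ be a strictly monotone, $1$-homogeneous curvature function.
\begin{enumerate}
\item[(i)] If $0<p<1$, then \eqref{eq:flow} is rigid.
\item[(ii)] If $p=1$, then \eqref{eq:flow} is rigid if and only if
\begin{equation}\label{eq:osgood}
\int_1^\infty\frac{d\lambda}{\lambda\,f(\lambda,1,\dots,1)}<\infty.
\end{equation}
If the integral diverges, then for every lune there is a smooth, strictly convex, ancient solution which converges to the boundary of that lune as $t\to-\infty$ and contracts to a point as $t\to0$.
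\item[(iii)] If $p>1$ and $f$ is tame, then \eqref{eq:flow} is rigid.
\end{enumerate}
\end{theorem}

A \emph{lune} is the intersection of two closed hemispheres which are neither equal nor opposite. We do not know whether tameness can be omitted in (iii) when $n\geq3$.

Up to constant factors, $\vp_1$ grows like $\lambda$ for convex $f$ and like $\lambda^{1/k}$ for $\sigma_k^{1/k}$. It is bounded for $(\sigma_k/\sigma_l)^{1/(k-l)}$, $1\le l<k$. So for the most studied speeds the theorem reads as follows.

\begin{corollary}
The flows by $\sigma_k^\alpha$, $1\le k\le n$, and by $f^\alpha$ with $f$ convex, are rigid for all $\alpha>0$. For $1\le l<k\le n$ and $\alpha>0$, the flow by $(\sigma_k/\sigma_l)^\alpha$ is rigid if and only if $\alpha\neq\frac1{k-l}$. In particular, the harmonic mean curvature flow is not rigid.
\end{corollary}

Classifying ancient solutions has been a principal use of Harnack inequalities on the sphere. Rigidity was proved for curve shortening by Bryan and Louie \cite{BL}, and for the mean curvature flow by Huisken and Sinestrari \cite{HS} and by Bryan and Ivaki \cite{BI}. In \cite{BL,BI} a Harnack inequality bounds the curvature backwards in time, the backward limit is therefore an equator, and Aleksandrov reflection finishes the proof. Bryan, Ivaki and Scheuer \cite{BIS1} extended the Harnack inequality to convex $f$ and $p\le1$; see also \cite{BKS}.

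The closest earlier work is their sequel \cite{BIS2}. It shows, for very general speeds, that quasi-ancient solutions are round \emph{provided that $H$ stays bounded as $t\to-T_S$}. For $p=1$ it dispenses with this proviso when $f$ is convex, or concave with $H\le Cf$. Whether quasi-ancient solutions with unbounded $H$ exist is left open there, even for $F=H^p$ with $p<1$. An ancient solution coming out of a lune is exhibited, but for a flow which is not geometric. Theorem \ref{thm:main} answers the question for the flows \eqref{eq:flow}, apart from the non-tame case of (iii). The answer depends on the speed.

The new difficulty is that the backward limit may have an edge. A Harnack inequality cannot exclude this, because it controls $F$, and $F$ may be small where one principal curvature is huge. We work instead with the polar bodies, which expand; compare Gerhardt \cite{Ger}. Backwards in time they collapse to a convex set of some dimension $j$, and the solution is round exactly when $j=0$. For $j\geq1$, ellipsoidal barriers bound the time needed for the thickness to double, and this gives \eqref{eq:osgood}. For $p>1$ the total time may well be infinite, and two other obstructions take over. If $\vp_j$ is unbounded, the solution would have a point that does not move. If $\vp_j$ is bounded, the polar bodies would fail to be convex. The examples rest on a pinching estimate for hypersurfaces of revolution which holds for every $f$ and matches the doubling time.

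Section \ref{sec:prelim} sets up the polar description of the flow. Section \ref{sec:basic} contains the elementary case $p<1$ and a symmetry result. The barriers are constructed in Section \ref{sec:barriers} and are combined in Section \ref{sec:rigidity} to prove rigidity. The non-spherical solutions are constructed in Section \ref{sec:lunes}.

\section{Preliminaries}\label{sec:prelim}

We regard $\Sp^{n+1}$ as the unit sphere of $\R^{n+2}$. By \cite{dCW}, the strictly convex hypersurface $M_t=X(M,t)$ bounds a convex body $K_t$ in an open hemisphere. Since $F>0$, we have $K_t\subset\inte K_{t'}$ for $t'<t$.

Fix $t_0\in(-T,0)$ and a point $o\in\inte K_{t_0}$, called the \emph{pole}, and write $\R^{n+2}=o^\perp\oplus\R o=\R^{n+1}\times\R$. For $t\le t_0$ the cone over $K_t$ is the epigraph $\{(z,s):s\geq u(z,t)\}$ of a convex, $1$-homogeneous function, which is smooth for $z\ne0$. It is the support function of the convex body
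\[
L_t=\{\zeta\in\R^{n+1}:\ip{(\zeta,-1)}{Y}\le0\text{ for all }Y\in K_t\}.
\]
Let $\sigma$ and $\nabla$ be the metric and connection of $\Sp^n$. For a function $v$ on $\Sp^n$ put $r[v]=\nabla^2v+v\sigma$. The eigenvalues $r_i$ of $r[u]$ at $z\in\Sp^n$ are the principal radii of $\partial L_t$ at the point $Du=uz+\nabla u$. With
\[v_0=\sqrt{1+u^2},\qquad v_1=\sqrt{1+|Du|^2},\]
the hypersurface $M_t$ is parametrized by $z\mapsto(z,u)/v_0$, with normal $\nu=(Du,-1)/v_1$. Differentiating, we find its metric and second fundamental form,
\begin{equation}\label{eq:gh}
g=v_0^{-2}\left(\sigma+v_0^{-2}\nabla u\otimes\nabla u\right),\qquad A=\frac{r[u]}{v_0v_1},
\end{equation}
and \eqref{eq:flow} becomes
\begin{equation}\label{eq:u}
\partial_tu=v_0v_1F(\kappa).
\end{equation}
This equation is strictly parabolic and $O(n+1)$-invariant. It is defined on the convex set of functions with $r[u]>0$, so the difference of two solutions satisfies a linear parabolic equation. In particular, the weak and strong comparison principles and forward uniqueness hold.

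The bodies $L_t$ increase strictly. As $t\to-T$ they converge to the nonempty, compact, convex set
\[L=\bigcap_{t\le t_0}L_t,\qquad\text{and}\qquad L\subset\inte L_t\quad\text{for all }t\le t_0.\]
Since $Du\in L_{t_0}$ is bounded, \eqref{eq:gh} and the min-max principle show that the ordered eigenvalues satisfy
\begin{equation}\label{eq:compare}
C^{-1}r_i\le\kappa_i\le r_i .
\end{equation}
By monotonicity and homogeneity of $f$, there is a constant $C_0$ with
\begin{equation}\label{eq:twosided}
C_0^{-1}f(r[u])^p\le\partial_tu\le C_0f(r[u])^p\qquad\text{for }t\le t_0.
\end{equation}
For the same reasons,
\begin{equation}\label{eq:phi}
\vp_{j-1}(\lambda)\le\vp_j(\lambda)\quad(\lambda\geq1),\qquad
\vp_j(\vartheta\lambda)\geq\vartheta\vp_j(\lambda)\quad(0<\vartheta\le1).
\end{equation}
Note that $\vp_0=1$ and $\vp_n(\lambda)=\lambda$.

Finally, let $\mathcal C$ be the closure of the cone over $\bigcup_tK_t$, let $\mathcal C^\circ$ be its polar cone, and put
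\[E=\operatorname{span}\mathcal C^\circ,\qquad j=\dim E-1.\]
For any pole, $\mathcal C^\circ$ is the cone over $L\times\{-1\}$. Hence $j=\dim L\geq0$, and all the $K_t$ lie in one closed hemisphere. Moreover $\mathcal C=\mathcal C+E^\perp$, so $E$ contains a unit vector interior to $\mathcal C$. This vector lies in $\inte K_{t_0}$ if $t_0$ is close enough to $-T$. We may therefore choose the pole in $E$.

\section{Basic rigidity and symmetry}\label{sec:basic}

\begin{proposition}\label{prop:finite}
If $T=T_S<\infty$, then $M_t$ is a family of geodesic spheres.
\end{proposition}

\begin{proof}
Let $e$ be the center of a closed hemisphere containing all the $K_t$, and let $R(t)=\max_{M_t}\operatorname{dist}(e,\cdot)$. The bodies are strictly nested, so $R(t)<\pi/2$. At a farthest point we have $\kappa_i\geq\cot R$. Thus the locally Lipschitz function $R$ satisfies $R'\le-\cot^pR$ almost everywhere, and
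\[t+\int_0^{R(t)}\tan^p\rho\,d\rho\]
is non-increasing. Its limit as $t\to-T_S$ is at most $0$ and its limit as $t\to0$ is at least $0$, so it vanishes identically. This says that the spheres of radius $R(t)$ about $e$ solve \eqref{eq:flow}. They touch $M_t$ from outside at every time. By the strong comparison principle for \eqref{eq:u}, they coincide with $M_t$.
\end{proof}

Next we show that a solution inherits the rotational symmetry of $\mathcal C$ in the directions of $E^\perp$. For $j=0$ and bounded $H$ this is the reflection argument of \cite{BL,BI,BIS2}. Applying reflection to support functions, as in Chow and Gulliver \cite{CG}, makes curvature bounds unnecessary. Risa and Sinestrari \cite{RS} used reflection in a similar way for Euclidean expanding flows coming out of a point.

\begin{proposition}\label{prop:symmetry}
Each $K_t$ is invariant under the orthogonal group of $E^\perp$. In particular, if $j=0$, then $M_t$ is a family of geodesic spheres.
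\end{proposition}

\begin{proof}
Choose $o\in E\cap\inte K_{t_0}$ and a unit vector $V_0\in E^\perp$. For small $\e>0$ put
\[V=V_0\cos\e+o\sin\e,\qquad o_\e=o\cos\e-V_0\sin\e.\]
Then $o_\e\in\inte K_{t_0}$ and $V\perp o_\e$. Define $u$, $L_t$ and $L$ using the pole $o_\e$, and let $\mathcal R_V$ be the reflection in $V^\perp$.

Every nonzero $q\in\mathcal C^\circ$ satisfies $\ip qV=\ip qo\sin\e<0$. Hence $L$ lies in the open half-space $\{\ip\zeta V<0\}$, and so does $L_t$ for all $t$ close to $-T$. At these times $u(\cdot,t)$ decreases in the direction $V$, so that
\[u(z,t)\le u(\mathcal R_Vz,t)\qquad\text{if }\ip zV\geq0.\]
Both sides solve \eqref{eq:u}, and they agree where $\ip zV=0$. By comparison on a hemisphere of $\Sp^n$, the inequality holds for all $t\le t_0$. It says that $\mathcal R_V$ maps $K_t\cap\{\ip\cdot V\le0\}$ into $K_t$.

Let $\e\to0$, and repeat the argument with $-V_0$. We obtain $\mathcal R_{V_0}K_t=K_t$ for $t\le t_0$, and then for all $t$ by uniqueness. These reflections generate $O(E^\perp)$.
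\end{proof}

\section{Main barrier estimates}\label{sec:barriers}

In this section $p\geq1$, $T=\infty$ and $j\geq1$, and the pole lies in $E$.

First observe that $j\le n$. Otherwise $L$ contains a ball $B_a(\zeta_0)$. By \eqref{eq:twosided}, the function $\min_z(u-\ip{\zeta_0}z)\geq a$ then increases at a rate at least $a^p/C_0$ on $(-\infty,t_0]$, which is absurd.

We split $\R^{n+1}=\R^j\times\R^{n+1-j}$, where the second factor is $E^\perp$. Points are written $(\xi,\eta)$ and unit normals $z=(x,y)$. The set $L$ lies in $\R^j\times\{0\}$ and contains a closed $j$-dimensional disc $D_{a_0}$ with center $\xi_0$ and radius $a_0\le1$. By Proposition \ref{prop:symmetry},
\[L_t=\{(\xi,\eta):|\eta|\le d(\xi,t)\},\]
where $\xi$ ranges over the projection of $L_t$ and $d(\cdot,t)$ is concave. On $D_{a_0}$ the function $d$ is positive and smooth. Put
\[b(t)=d(\xi_0,t),\qquad w(t)=\max d(\cdot,t).\]
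The function $b$ is continuous and strictly increasing, and $b\to0$ as $t\to-\infty$. Concavity along lines through $\xi_0$ gives
\begin{equation}\label{eq:wb}
w\le\left(1+a_0^{-1}\operatorname{diam}L_{t_0}\right)b.
\end{equation}

\begin{lemma}\label{lem:doubling}
There is a constant $N$ with the following property. Put
\[\Theta(b)=\frac{N}{b^{p-1}\vp_j(b^{-2})^p}.\]
If $b=b(t_1)\le a_0/6$ and $t_1+\Theta(b)\le t_0$, then $b(t_1+\Theta(b))\geq2b$.
\end{lemma}

\begin{proof}
Write $\Theta=\Theta(b)$ and $\tau=(t-t_1)/\Theta\in[0,1]$. Define
\[
a^2=\frac{a_0^2}{8}(2-\tau),\qquad\beta=\frac b2(1+3\tau),\qquad
S=\sqrt{a^2|x|^2+\beta^2|y|^2},
\]
so that $\beta\le S\le a$. The function $S+\ip{\xi_0}x$ is the support function of an ellipsoid centered at $(\xi_0,0)$. At time $t_1$ this ellipsoid lies in the interior of
\[\{a_0^{-1}|\xi-\xi_0|+b^{-1}|\eta|\le1\}\subset L_{t_1}.\]
Its principal radii are $a^2/S$, $a^2\beta^2/S^3$ and $\beta^2/S$, with multiplicities $j-1$, $1$ and $n-j$. The first is at least as large as the second, and hence
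\[f(r[S])\geq\frac{\beta^2}S\,\vp_j\Big(\frac{a^2}{S^2}\Big).\]
On the other hand,
\[2S\,\partial_tS\le\frac1\Theta\Big(6b^2-\frac{a_0^2}8|x|^2\Big).\]
At a point where $\partial_tS>0$ we therefore have $a_0^2|x|^2<48b^2$, and so $b/2\le S\le4b$. Using \eqref{eq:phi}, at such a point we get
\[
\partial_tS\le\frac{6b}\Theta=\frac6N\left(b\vp_j(b^{-2})\right)^p,\qquad
f(r[S])\geq\frac b{16}\cdot\frac{a_0^2}{128}\,\vp_j(b^{-2}).
\]
If $N$ is large in terms of $a_0$, $C_0$ and $p$, it follows that $\partial_tS<C_0^{-1}f(r[S])^p$ everywhere.

At a first contact between the ellipsoid and $\partial L_t$ we would have $r[u]\geq r[S]$ and $\partial_tu\le\partial_tS$, contrary to \eqref{eq:twosided}. So the ellipsoid stays inside $L_t$, and at $\tau=1$ we have $\beta=2b$.
\end{proof}

For all large $k$ there is a unique time $t_k$ with $b(t_k)=2^{-k}$, and $t_k\to-\infty$. Lemma \ref{lem:doubling} gives $t_{k-1}-t_k\le\Theta(2^{-k})$. We record two consequences. First,
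\begin{equation}\label{eq:diverge}
\sum_{k}\Theta(2^{-k})=\infty.
\end{equation}
Second, for any $P>1$,
\begin{equation}\label{eq:thin}
\Theta(b)=o(b^{1-P})\text{ as }b\to0\quad\Longrightarrow\quad
w(t)=o\big(|t|^{-\frac1{P-1}}\big)\text{ as }t\to-\infty.
\end{equation}
Indeed, summation yields $|t_k|=o(2^{k(P-1)})$. For $t\in[t_k,t_{k-1}]$ we have $|t|\le|t_k|$ and $b(t)\le2^{1-k}$, and \eqref{eq:wb} applies.

The next lemma shows that the bodies cannot be too thin. Its second barrier is of the type used to prove waiting times for the porous medium equation. Compare also the persistence of flat sides for speeds of degree greater than one in \cite{AMZ}.

\begin{lemma}\label{lem:waiting}
Suppose that, for some $P>1$,
\begin{equation}\label{eq:edge}
\left(\rho\,\vp_{j-1}(1/\rho)\right)^p\le C\rho^P\qquad\text{for }0<\rho\le1.
\end{equation}
Then $\limsup_{t\to-\infty}|t|^{\frac1{P-1}}w(t)>0$.
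\end{lemma}

\begin{proof}
Put $\delta(t)=|t|^{-1/(P-1)}$, so that $\delta'=\delta^P/(P-1)$, and suppose that $w=o(\delta)$. Let
\[
U=\{(x,y)\in\Sp^n:|y|\le|x|\},\qquad R(t)=\max_{L_t}|\xi|,\qquad R=\max_L|\xi|>0.
\]
Thus $R(t)\to R$ as $t\to-\infty$.

Consider a function $v=R_1|x|+\chi$ on $U$, with $0\le R_1\le R(t_0)$ and $\chi\in C^2$. Suppose that $v$ touches $u(\cdot,t)$ from above at an interior point of $U$, and that $r[\chi]\le\rho\sigma$ there for some $\rho\in(0,1]$. The form $r[R_1|x|]$ has rank at most $j-1$ and norm at most $\sqrt2R(t_0)$. So at this point $r[u]$ is bounded and has at least $n-j+1$ eigenvalues not exceeding $\rho$. Hence $f(r[u])\le C\rho\vp_{j-1}(1/\rho)$. By \eqref{eq:twosided} and \eqref{eq:edge},
\begin{equation}\label{eq:contact}
\partial_tu\le C_1\rho^P\qquad\text{at the point of contact,}
\end{equation}
with a fixed constant $C_1$.

\emph{Step 1: $\omega(t):=\max_U(u-R|x|)$ is $o(\delta(t))$.}
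Let $\e>0$ satisfy $C_1\e^{P-1}<1/(P-1)$. Choose $t_\e\le t_0$ such that $3w\le\e\delta\le1$ for $t\le t_\e$. Given $t_1<t_\e$, put
\[v=R(t_1)|x|+\e\delta(t)\qquad\text{on }U\times[t_1,t_\e].\]
At time $t_1$ we have $u\le R(t_1)|x|+w<v$. Suppose that there is a first time of contact. At that time $u\le R(t_1)+\e\delta$ on $\Sp^n\cap\{y=0\}$. On $\partial U$ we have $|x|=|y|=1/\sqrt2$, and sublinearity of $u$ gives
\[
u\le(R(t_1)+\e\delta)|x|+w|y|\le R(t_1)|x|+\frac4{3\sqrt2}\,\e\delta<v.
\]
So the contact is interior. There $\partial_tu\geq\e\delta'>C_1(\e\delta)^P$, contrary to \eqref{eq:contact}. Thus $u<v$ throughout. Letting $t_1\to-\infty$, we obtain $\omega\le\e\delta$ for $t\le t_\e$. Also $\omega>0$, because $L\subset\inte L_t$.

\emph{Step 2.}
Let $k=2P/(P-1)>2$, so that $(k-2)P=k$. There is a constant $C_2$ with $r[|y|^k]\le C_2|y|^{k-2}\sigma$. Choose $B>0$ with
\[2^PC_1C_2^PB^{P-1}\le\frac1{P-1}.\]
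By Step 1 there is $t_2\le t_0$ such that $\omega<2^{-k/2}B\delta$ and $C_2B\delta\le\frac12$ for $t\le t_2$. For $t_1<t_2$ put
\[
v=R|x|+B\delta(t)|y|^k+e(t),\qquad e(t)=\omega(t_1)\Big(2+\frac{t-t_1}{|t_1|}\Big).
\]
On $[t_1,t_2]$ we have $2\omega(t_1)\le e\le3\omega(t_1)$. Step 1 says that $|t_1|\omega(t_1)^{P-1}\to0$. So if $t_1$ is sufficiently negative, then $e\le\frac12$ and $e'>2^PC_1e^P$ on $[t_1,t_2]$.

We have $u<v$ at time $t_1$ and on $\partial U\times[t_1,t_2]$. At a first interior contact, \eqref{eq:contact} applies with $\rho=C_2B\delta|y|^{k-2}+e$ and yields
\[
\partial_tu\le2^PC_1\left(C_2^PB^P\delta^P|y|^k+e^P\right)<B\delta'|y|^k+e'=\partial_tv,
\]
which is impossible. Hence $u<v$ on $U\times[t_1,t_2]$.

Taking $y=0$ we find $R(t_2)\le R+3\omega(t_1)$. Letting $t_1\to-\infty$ gives $R(t_2)\le R$, which contradicts $L\subset\inte L_{t_2}$.
\end{proof}

The last two lemmas used only \eqref{eq:twosided}. The following one needs the exact equation \eqref{eq:u}. It reflects the fact that tubes of constant radius about totally geodesic submanifolds of the sphere are not convex.

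\begin{lemma}\label{lem:bounded}
If $p>1$, then $\vp_j$ is unbounded.
\end{lemma}

\begin{proof}
Suppose that $\ell=\lim_{\lambda\to\infty}\vp_j(\lambda)$ is finite. Then $j\le n-1$. Put $a=a_0/4$, and let $D_a$ and $D_{2a}$ be the closed discs about $\xi_0$ of radii $a$ and $2a$. All terms $o(1)$ below refer to $t\to-\infty$ and are uniform on $D_{2a}$.

Since $d$ is concave and tends to zero uniformly on $D_{a_0}$, we have $Dd=o(1)$. Fix a unit vector $\theta\in\R^{n+1-j}$. At the point $Du=(\xi,d\,\theta)$ of $\partial L_t$,
\[
z=\frac{(-Dd,\theta)}{\sqrt{1+|Dd|^2}},\qquad u=\ip{Du}z=o(1),\qquad
\partial_tu=\frac{\partial_td}{\sqrt{1+|Dd|^2}}.
\]
The vectors of $\{0\}\times\theta^\perp$ are orthogonal to $\nabla u$, and they are eigenvectors of $r[u]$ with eigenvalue $d\sqrt{1+|Dd|^2}$. Put
\[h=\frac d{\sqrt{1+|\xi|^2}}.\]
By \eqref{eq:gh} and \eqref{eq:u}, $n-j$ of the principal curvatures of $M_t$ have a common value $\mu$, and
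\begin{equation}\label{eq:h}
\mu=(1+o(1))h,\qquad\partial_th=(1+o(1))F.
\end{equation}

Whatever the other $j$ curvatures are, $F\le(\ell\mu)^p$. Integrating the resulting inequality for $h^{1-p}$ from $t$ to a fixed time, we obtain
\begin{equation}\label{eq:hlower}
h\geq(1-o(1))\left((p-1)\ell^p|t|\right)^{-\frac1{p-1}}\qquad\text{on }D_{2a}.
\end{equation}
For $\xi\in D_a$ and a unit vector $e\in\R^j$ we have $2d(\xi)\geq d(\xi+ae)+d(\xi-ae)$. Since $\sqrt{1+|\xi|^2}$ is strictly convex, this improves \eqref{eq:hlower} on $D_a$ by a fixed factor. So there is $Q>1$ such that, for all sufficiently negative $t$,
\begin{equation}\label{eq:improved}
\ell^ph^{p-1}\geq\frac Q{(p-1)|t|}\qquad\text{on }D_a.
\end{equation}

Now consider the locally Lipschitz function
\[m(t)=\min_{|\xi-\xi_0|<a}\frac{d(\xi,t)}{a^2-|\xi-\xi_0|^2}\le\frac{b(t)}{a^2}.\]
At a minimum point $0\le-D^2d\le2m\operatorname{Id}$, so the remaining $j$ radii of $\partial L_t$ are at least $1/(2m)$. By \eqref{eq:compare}, $j$ principal curvatures of $M_t$ tend to infinity along the minimum points, while $\mu\to0$. Hence $F=(1+o(1))(\ell\mu)^p$ at these points.

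Fix $Q'\in(1,Q)$. By \eqref{eq:h} and \eqref{eq:improved}, for almost all sufficiently negative $t$,
\[\frac{m'}m=\frac{\partial_th}h\geq\frac{Q'}{(p-1)|t|},\]
where the middle term is evaluated at a minimum point. Thus $m\le C|t|^{-Q'/(p-1)}$. But \eqref{eq:hlower} gives $m\geq C^{-1}|t|^{-1/(p-1)}$, a contradiction.
\end{proof}

\section{Rigidity}\label{sec:rigidity}

\begin{proof}[Proof of the rigidity assertions of Theorem \ref{thm:main}]
Part (i) is Proposition \ref{prop:finite}. Let $p\geq1$ and suppose that there is a non-spherical, strictly convex, ancient solution. Then $j\geq1$ by Proposition \ref{prop:symmetry}, so Section \ref{sec:barriers} applies.

If $p=1$, then \eqref{eq:diverge} reads $\sum_k1/\vp_j(4^k)=\infty$. As $\vp_j$ is increasing,
\begin{equation}\label{eq:osgoodj}
\int_1^\infty\frac{d\lambda}{\lambda\vp_j(\lambda)}=\infty.
\end{equation}
Since $\vp_1\le\vp_j$ on $[1,\infty)$, condition \eqref{eq:osgood} fails.

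Now let $p>1$ and let $f$ be tame. By Lemma \ref{lem:bounded}, $\vp_j$ is unbounded. It suffices to find $P>1$ such that \eqref{eq:edge} holds and $\Theta(b)=o(b^{1-P})$, for then \eqref{eq:thin} contradicts Lemma \ref{lem:waiting}.

If $j=1$, then $P=p$ has both properties, because $\vp_0=1$ and $\vp_1\to\infty$.

If $j\geq2$, then $\vp_j(\lambda)=\lambda^{\gamma+o(1)}$ for some $\gamma>0$, by tameness or because $j=n$. Hence
\[\Theta(b)=b^{1-p(1-2\gamma)+o(1)},\]
and \eqref{eq:diverge} forces $p(1-2\gamma)\geq1$. Put $P=p(1-\frac32\gamma)$. Then $P>p(1-2\gamma)\geq1$, so $\Theta(b)=o(b^{1-P})$. Finally, \eqref{eq:edge} follows from $\vp_{j-1}(\lambda)\le\vp_j(\lambda)\le C\lambda^{3\gamma/2}$ for $\lambda\geq1$.
\end{proof}

\begin{remark}
For a non-rigid flow with $p=1$, \eqref{eq:osgoodj} still restricts the backward limits. For example, if $f$ is a multiple of $\sigma_2/\sigma_1$, then $\vp_2$ grows linearly, so $j\le1$. Together with the next section, this shows that the backward limits of the non-spherical, strictly convex, ancient solutions of this flow are precisely the lunes.
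\end{remark}

\section{Ancient solutions out of lunes}\label{sec:lunes}

In this section $p=1$ and $\vp=\vp_1$. We obtain ancient solutions as limits of very old solutions of revolution whose profile curvature is the largest principal curvature. This scheme was used for Euclidean pancakes in \cite{BLT,RL}. What makes it work here for every $f$ is the monotone quantity in Lemma \ref{lem:pinching}.

Write points of $\R^{n+2}$ as $(x,y,s)\in\R\times\R^n\times\R$ and take the pole $o=(0,0,1)$. We call a strictly convex solution $u>0$ of \eqref{eq:u} \emph{symmetric} if it is invariant under $x\mapsto-x$ and under $O(n)$ acting on $y$. Then $M_t$ is a hypersurface of revolution. Its profile curve runs from the axis $\{y=0\}$ through the \emph{rim} $\{x=0\}$ and back to the axis.

Let $\kappa$ be the curvature of the profile and $\mu$ the rotational curvature, which has multiplicity $n-1$. Put $\lambda=\kappa/\mu$. Then $F=\mu\vp(\lambda)$, and $\lambda=1$ on the axis. Let $c=|y|$ along the profile, denote arc length derivatives by primes, and put $a=c'/c$. The component of $\nu$ in the direction $y/|y|$ is $\mu c$. From $\nu'=\kappa X'$ and $X''=-X-\kappa\nu$ we get
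\begin{equation}\label{eq:profile}
\mu'=a(\kappa-\mu),\qquad c''=-(1+\kappa\mu)c,\qquad a'=-1-\kappa\mu-a^2.
\end{equation}
In particular $c$ is concave. So between the axis and the rim we have $0\le a\le1/\varrho$, where $\varrho$ is the arc length from the axis.

For a unit vector $\theta\in\R^n$, put
\[
R(t)=u((1,0),t),\qquad b(t)=u((0,\theta),t),\qquad\beta=\frac b{\sqrt{1+b^2}}.
\]
At both of these points $\nabla u=0$, and on the rim $\mu=b$. Therefore \eqref{eq:u} gives
\begin{equation}\label{eq:odes}
\frac d{dt}\arctan R=\mu_{\rm axis},\qquad
\frac d{dt}\arctan b=b\,\vp(\lambda_{\rm rim}),\qquad
\frac d{dt}\log\beta=\vp(\lambda_{\rm rim}).
\end{equation}

\begin{lemma}\label{lem:pinching}
For symmetric solutions the inequality $\lambda\geq1$ is preserved. When it holds, we have $\mu\le b$, and both
\[\beta^2\max_{M_t}(\lambda-1)\qquad\text{and}\qquad\arctan R-\arctan b\]
are non-increasing.
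\end{lemma}

\begin{proof}
In the normal parametrization the Weingarten map evolves by
\[\partial_t\mathcal W=\operatorname{Hess}F+F\mathcal W^2+F\operatorname{Id};\]
see \cite[Section 3]{BIS1}. Away from the axis this means
\[\partial_t\kappa=F''+F(1+\kappa^2),\qquad\partial_t\mu=aF'+F(1+\mu^2).\]
Write $\dot\vp=d\vp/d\lambda>0$. By \eqref{eq:profile}, $F'/F=a(\lambda-1)+\dot\vp\lambda'/\vp$. At a point where $\lambda'=0$ it follows that
\[
\frac{F''}F=a^2(\lambda-1)^2-(1+\kappa\mu+a^2)(\lambda-1)+\frac{\dot\vp}\vp\lambda''.
\]
Using $\kappa^2-\lambda\mu^2=\kappa\mu(\lambda-1)$, at such a point we find
\begin{equation}\label{eq:lambda}
\begin{split}
\partial_t\lambda&=\vp\Big(\frac{F''}F+1+\kappa^2-a^2\lambda(\lambda-1)-\lambda-\lambda\mu^2\Big)\\
&=\dot\vp\,\lambda''-2(1+a^2)\,\vp(\lambda)\,(\lambda-1).
\end{split}
\end{equation}

A spatial extremum of $\lambda$ with value different from $1$ lies off the axis, so \eqref{eq:lambda} applies there. At a minimum with $\lambda<1$ it gives $\partial_t\lambda>0$. Hence $\lambda\geq1$ is preserved. At a maximum with $\lambda>1$, \eqref{eq:lambda} and \eqref{eq:odes} give
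\[
\partial_t\left(\beta^2(\lambda-1)\right)\le2\beta^2(\lambda-1)\left(\vp(\lambda_{\rm rim})-\vp(\lambda)\right)\le0,
\]
which proves the first monotonicity.

By \eqref{eq:profile}, $\mu$ is non-decreasing from the axis to the rim. Thus $\mu\le b\le b\vp(\lambda_{\rm rim})$, and the second monotonicity follows from \eqref{eq:odes}.
\end{proof}

Since $f$ need not be convex or concave, the Evans--Krylov theorem is not available. The symmetry takes its place.

\begin{lemma}\label{lem:regularity}
Let $u$ be a symmetric solution on $[t_1,t_2)$ with
\[u\le\Lambda,\qquad b\geq\Lambda^{-1},\qquad1\le\lambda\le\Lambda,\]
and let $\tau>0$. Then on $[t_1+\tau,t_2)$ the principal curvatures stay in a compact subset of $\Gamma_+$ and all derivatives of $u$ are bounded. The bounds depend only on $f$, $\Lambda$, $\tau$ and the order of the derivative.
\end{lemma}

\begin{proof}
We have $|Du|\le\Lambda$ and $\mu\le\kappa\le\Lambda b\le\Lambda^2$. By \eqref{eq:gh}, $u(\cdot,t)$ is bounded in $C^2$. The first derivatives of $f$ are $0$-homogeneous and $\lambda\in[1,\Lambda]$, so they are bounded above and below by positive constants.

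Differentiating \eqref{eq:u} in time, we see that the bounded, positive function $\partial_tu$ solves a linear, uniformly parabolic equation on $\Sp^n$ with bounded coefficients. On the rim $\partial_tu\geq b\geq\Lambda^{-1}$. We apply the Harnack inequality and the interior H\"older estimate of Krylov and Safonov \cite{KS}. For $t\geq t_1+\tau/2$ they bound $\partial_tu$ from below by a positive constant, and bound it in $C^\alpha(\Sp^n)$ for some $\alpha\in(0,1)$. The same then holds for $F$. This confines the curvatures to a compact subset of $\Gamma_+$.

Between the axis and the rim we have $\mu(\varrho)\geq\mu(0)=F(0)$, and so
\[\vp(\lambda)=\frac F\mu\le\frac{F(\varrho)}{F(0)}\le1+C\varrho^\alpha.\]
Hence $0\le\kappa-\mu\le C\varrho^\alpha$, and \eqref{eq:profile} gives $0\le\mu'\le C\varrho^{\alpha-1}$. It follows that $\mu$ and $\kappa=\mu\,\vp^{-1}(F/\mu)$ are bounded in $C^\alpha$. So is
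\[\mathcal W=\mu\operatorname{Id}+(\kappa-\mu)X'\otimes X',\]
because the derivative of the unit field $X'$ along $M_t$ is at most $C/\varrho$, while $\kappa-\mu\le C\varrho^\alpha$.

By \eqref{eq:gh}, $u(\cdot,t)$ is bounded in $C^{2,\alpha}(\Sp^n)$. Since $u$ is Lipschitz in time, interpolation shows that $\nabla u$ and $\nabla^2u$ are H\"older continuous in time as well. The interior Schauder estimates \cite[Chapter IV]{Lie} give the higher derivatives.
\end{proof}

\begin{proof}[Proof of the existence assertion of Theorem \ref{thm:main}]
Assume that the integral in \eqref{eq:osgood} diverges. After a rotation, the given lune is $\Sp^{n+1}\cap\{s\geq R_0|x|\}$ for some $R_0>0$. It corresponds to the segment $L=[-R_0,R_0]\times\{0\}$. Fix $b_*\in(0,R_0)$ with
\[\arctan R_0+\arctan b_*<\frac\pi2,\]
and put $\beta_*=b_*/\sqrt{1+b_*^2}$.

\emph{Old solutions.}
For $0<\e<b_*$, let $u_\e$ be the maximal strictly convex solution of \eqref{eq:u} with initial value $(R_0^2x^2+\e^2|y|^2)^{1/2}$. It is symmetric by uniqueness. The initial hypersurface lies on the quadric $\ip{QX}X=0$, where $Q=\operatorname{diag}(R_0^2,\e^2,\dots,\e^2,-1)$. Its normal is $QX/|QX|$ and its curvatures are
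\[\mu=\frac{\e^2}{|QX|},\qquad\kappa=\frac{R_0^2\e^2}{|QX|^3}.\]
At a point $X=(x,y,s)$ of this hypersurface,
\[
(1+R_0^2)x^2+(1+\e^2)|y|^2=1,\qquad|QX|^2=R_0^2(1+R_0^2)x^2+\e^2(1+\e^2)|y|^2.
\]
So $\e\le|QX|\le R_0$, and initially $1\le\lambda\le R_0^2/\e^2$ and $\beta\le\e$. By Lemma \ref{lem:pinching}, as long as $u_\e$ exists,
\begin{equation}\label{eq:bounds}
1\le\lambda\le1+\frac{R_0^2}{\beta^2},\qquad
\arctan R_0\le\arctan R\le\arctan R_0+\arctan b.
\end{equation}
Then \eqref{eq:odes} gives
\begin{equation}\label{eq:beta}
1\le\frac d{dt}\log\beta\le\vp\Big(1+\frac{R_0^2}{\beta^2}\Big).
\end{equation}

While $b\le b_*$, the function $u_\e\le R|x|+b|y|$ is bounded independently of $\e$. By Lemma \ref{lem:regularity} and short time existence, the solution continues until $b=b_*$. This takes finite time by \eqref{eq:beta}. Translate time so that $b(0)=b_*$, and call the initial time $-T_\e$. For $-T_\e\le t\le0$, \eqref{eq:beta} yields
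\begin{equation}\label{eq:time}
\beta(t)\le\beta_*e^t,\qquad
\int_{\beta(t)}^{\beta_*}\frac{d\beta}{\beta\,\vp(1+R_0^2\beta^{-2})}\le|t|.
\end{equation}

\emph{The limit.}
Substituting $\lambda=1+R_0^2\beta^{-2}$, we see that the integral in \eqref{eq:time} diverges as its lower limit tends to $0$. Consequently $T_\e\to\infty$ as $\e\to0$. For the same reason, on each bounded time interval $\beta$ has a positive lower bound independent of $\e$.

By \eqref{eq:bounds} and Lemma \ref{lem:regularity}, a subsequence of the $u_\e$ converges smoothly on compact time intervals to a symmetric, strictly convex solution on $(-\infty,0)$. The limit satisfies \eqref{eq:bounds} and \eqref{eq:time}, so $b\to0$ and $R\to R_0$ as $t\to-\infty$. Since
\[R_0|x|\le u\le R|x|+b|y|,\]
we conclude that $u\to R_0|x|$ uniformly on $\Sp^n$. Thus $M_t$ converges to the boundary of the lune. In particular, it is not a family of spheres.

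\emph{Contraction to a point.}
Continue this solution to its maximal time. This time is finite, since $\beta<1$ and $\frac d{dt}\log\beta\geq1$. By Lemma \ref{lem:pinching}, $\lambda$ stays bounded as the maximal time is approached. By Lemma \ref{lem:regularity}, $u$ must become unbounded, so $o$ is not interior to $\bigcap_tK_t$. This convex set is symmetric about $o$, and hence has empty interior.

For $t\geq-1$ the $K_t$ lie in a compact subset of the open hemisphere about $o$. Their central projections to $\R^{n+1}$ therefore have uniformly pinched principal curvatures. For a closed, strictly convex Euclidean hypersurface, a pointwise bound on the ratio of the principal curvatures bounds the ratio of the largest to the smallest width \cite[Section 5]{And}. The smallest width tends to zero, so $K_t$ contracts to $o$. A translation in time completes the proof.
\end{proof}

\begin{remark}
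If $\vp$ is bounded, as it is for the harmonic mean curvature, these solutions satisfy $F\le Cb\le Ce^t$ as $t\to-\infty$. Their mean curvature is nevertheless unbounded, since the limit has an edge. So a backward bound on the speed, which is what a Harnack inequality supplies, does not imply rigidity.
\end{remark}

\begin{thebibliography}{99}

\bibitem{And}
B.~Andrews, \emph{Contraction of convex hypersurfaces in Euclidean space}, Calc. Var. Partial Differential Equations \textbf{2} (1994), 151--171.

\bibitem{AMZ}
B.~Andrews, J.~McCoy, and Y.~Zheng, \emph{Contracting convex hypersurfaces by curvature}, Calc. Var. Partial Differential Equations \textbf{47} (2013), 611--665.

\bibitem{BLT}
T.~Bourni, M.~Langford, and G.~Tinaglia, \emph{Collapsing ancient solutions of mean curvature flow}, J. Differential Geom. \textbf{119} (2021), 187--219.

\bibitem{BI}
P.~Bryan and M.~N. Ivaki, \emph{Harnack estimate for mean curvature flow on the sphere}, Asian J. Math. \textbf{24} (2020), 165--176.

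\bibitem{BIS1}
P.~Bryan, M.~N. Ivaki, and J.~Scheuer, \emph{Harnack inequalities for evolving hypersurfaces on the sphere}, arXiv:1512.03374.

\bibitem{BIS2}
P.~Bryan, M.~N. Ivaki, and J.~Scheuer, \emph{On the classification of ancient solutions to curvature flows on the sphere}, arXiv:1604.01694.

\bibitem{BKS}
P.~Bryan, H.~Kr\"oner, and J.~Scheuer, \emph{Li--Yau gradient estimates for curvature flows in positively curved manifolds}, arXiv:1901.09763.

\bibitem{BL}
P.~Bryan and J.~Louie, \emph{Classification of convex ancient solutions to curve shortening flow on the sphere}, J. Geom. Anal. \textbf{26} (2016), 858--872.

\bibitem{CG}
B.~Chow and R.~Gulliver, \emph{Aleksandrov reflection and nonlinear evolution equations, I: The $n$-sphere and $n$-ball}, Calc. Var. Partial Differential Equations \textbf{4} (1996), 249--264.

\bibitem{dCW}
M.~P. do~Carmo and F.~W. Warner, \emph{Rigidity and convexity of hypersurfaces in spheres}, J. Differential Geom. \textbf{4} (1970), 133--144.

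\bibitem{Ger}
C.~Gerhardt, \emph{Curvature flows in the sphere}, J. Differential Geom. \textbf{100} (2015), 301--347.

\bibitem{HS}
G.~Huisken and C.~Sinestrari, \emph{Convex ancient solutions of the mean curvature flow}, J. Differential Geom. \textbf{101} (2015), 267--287.

\bibitem{KS}
N.~V. Krylov and M.~V. Safonov, \emph{A certain property of solutions of parabolic equations with measurable coefficients}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{44} (1980), 161--175.

\bibitem{Lie}
G.~M. Lieberman, \emph{Second order parabolic differential equations}, World Scientific, 1996.

\bibitem{RL}
S.~Rengaswami and M.~Langford, \emph{Ancient pancake solutions to fully nonlinear curvature flows}, arXiv:2303.09078.

\bibitem{RS}
S.~Risa and C.~Sinestrari, \emph{Strong spherical rigidity of ancient solutions of expansive curvature flows}, Bull. Lond. Math. Soc. \textbf{52} (2020), 94--99.

\end{thebibliography}

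\end{document}
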